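\documentclass[leqno,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\dom}{\mathsf{d}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\seq}[1]{\overline{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\ecl}[1]{\|#1\|}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\trule}[2]{\dfrac{#1}{#2}}
\newcommand{\lbl}[1]{\textsf{\small(#1)}\ }

\begin{document}

\title{The Scope of Automated Tableau Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
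This paper gives an algorithm that turns every finite first-order specification of a semantics into a sound and constructively complete tableau calculus with the subexpression property. No well-definedness conditions are needed. For compositional specifications the calculus terminates exactly when the finite model property holds. This extends the synthesis theorem of Schmidt and Tishkovsky and also repairs it, since we show that it fails for some well-defined specifications. We then settle whether decidability suffices for termination. Every decidable propositional logic has a finite calculus with the subexpression property in which all derivations from finite inputs are finite. However, for every synthesis method there is a finitely specified logic, decidable in polynomial time, for which the method yields no terminating calculus, whichever specification of the logic it is given.
\end{abstract}

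\maketitle

\section{Introduction}

Tableau calculi are a standard tool for reasoning in modal, description and other non-classical logics. Their rules tend to follow the truth conditions of the connectives so closely that one would like to compute them from the semantics. This can be done for finite-valued logics (see, for example,~\cite{CMV15}). For logics with a first-order semantics a general method is due to Schmidt and Tishkovsky~\cite{ST11}. It accepts specifications that satisfy three well-definedness conditions. Their main result says that the generated calculus is sound and constructively complete, that is, every open branch describes a model~\cite[Theorems~5.1 and~5.6]{ST11}. It also says that unrestricted blocking makes the calculus terminate if the specification is finite and has the effective finite model property~\cite[Section~8]{ST11}. Later work builds on this result to reduce the branching of the rules~\cite{TS13,TS17}.

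In this paper we ask whether these hypotheses are needed, and whether one can reach what~\cite{ST11} names as the ideal, termination for every decidable logic. The answers are as follows.
\begin{enumerate}[(1)]
\item Well-definedness is not needed. From \emph{every} finite specification we compute a sound and constructively complete calculus with the subexpression property (Theorem~\ref{thm:synthesis}). For compositional specifications it terminates iff the finite model property holds, and so it terminates whenever any sound and constructively complete calculus does (Corollary~\ref{cor:fmp}).
\item A propositional logic is decidable iff it has a sound and complete finite calculus with the subexpression property in which every derivation from a finite input is finite (Theorem~\ref{thm:decidable}).
\item No single method of synthesis reaches all decidable logics, even if the user is free to choose the specification (Theorem~\ref{thm:nomethod}).
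\end{enumerate}
The first result needs different rules, because the completeness theorem of~\cite{ST11} does not hold as stated (Proposition~\ref{prop:gap}). A background theory constrains all expressions, while the rules of~\cite{ST11} instantiate it only with those on the branch. Our method assigns to each expression a value in an auxiliary algebra and imposes the specification on all values. Blocking is then applied to values as well as to domain elements.

Several ingredients come from earlier work. Tableau systems that find a finite model whenever one exists were given by Boolos~\cite{Boolos84} and by Bry and Torge~\cite{BT98}. We use the unrestricted blocking rule of Schmidt and Tishkovsky, who already remark in~\cite[Section~10]{ST14} that their termination argument needs no effective bound on the size of models. Its use for first-order clauses is studied in~\cite{BS20}. The algebra of values is a Lindenbaum construction, and the search for finite algebras goes back to Harrop~\cite{Harrop58} (see also~\cite{BZ08}). Result~(2) is in the spirit of Kleene's finite axiomatisations with additional predicates~\cite{Kleene52}, and it uses the simulation of Turing machines by Horn clauses~\cite{Tarnlund77}. Result~(3) is a diagonal argument of G\"odel's kind. Its closest relative known to us is the theorem of Boone and Rogers that no partial algorithm solves all solvable word problems of finitely presented groups~\cite{BR66}.

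Section~\ref{sec:spec} fixes the terminology and introduces a running example, which in Section~\ref{sec:gap} is shown to have an incomplete calculus in the sense of~\cite{ST11}. Section~\ref{sec:clauses} generates rules from clauses. Section~\ref{sec:synthesis} proves the synthesis theorem and applies it to modal and dynamic logics. Decidable logics are treated in Section~\ref{sec:decidable}, and the limits of synthesis in Section~\ref{sec:limits}.

\section{Specifications and Tableaux}\label{sec:spec}

The \emph{object language} has sorts $0,\ldots,N$, variables $p^j_0,p^j_1,\ldots$ of each sort $j$, and finitely many connectives, among which we count the constants. Its terms are called \emph{expressions}. Expressions of sort~$0$ are \emph{individuals} and those of sort~$1$ are \emph{concepts}.

The \emph{meta-language} adds a \emph{domain sort} with equality $\approx$, and finitely many predicate and function symbols. These may take arguments of any sort, and the functions have their values in the domain. As in~\cite{ST11}, $\nu_1(C,x)$ says that the concept $C$ holds at $x$. Similarly, $\nu_n$ interprets expressions of sort $n\geq 2$ by $n$-ary relations, and the function $\nu_0$ interprets individuals. An equality between expressions, if wanted, is an ordinary predicate with congruence axioms.

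A \emph{specification} is a finite set $S$ of formulae in which all domain variables are bound and all expression variables are free. It need not define the connectives. A \emph{model} of $S$ is a structure in which the expression sorts consist of the expressions themselves, $\approx$ is the identity, and every substitution instance of a formula in $S$ is true.

An \emph{input} is a set $\Gamma$ of literals $\nu_1(C,a)$ and $\neg\nu_1(C,a)$, where $a$ is a fixed domain constant that does not occur in $S$. The inputs of~\cite{ST11} are those without negated literals. We write $\sub(\Gamma)$ for the set of all subexpressions of the concepts in $\Gamma$. An input is \emph{satisfiable} if it is true in a model of $S$ for some value of $a$. $S$ has the \emph{finite model property} if every satisfiable finite input is satisfied in a model with a finite domain. The property is \emph{effective} if the size of this domain has a computable bound.

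Our running example is the following specification $S_1$.
\begin{gather*}
\forall x\,\bigl(\nu_1(\neg p,x)\equiv\neg\nu_1(p,x)\bigr)\qquad
\forall x\,\bigl(\nu_1(p\vee q,x)\equiv\nu_1(p,x)\vee\nu_1(q,x)\bigr)\\
\forall x\,\bigl(\nu_1(\Diamond p,x)\equiv\exists y\,(R(x,y)\wedge\nu_1(p,y))\bigr)\\
\forall x\forall y\,\bigl(\nu_1(p,x)\wedge\nu_1(p,y)\rightarrow x\approx y\bigr)
\end{gather*}
The last formula is its background theory. Substituting $p\vee\neg p$ for $p$ in it shows that the models of $S_1$ are exactly the Kripke models with one point.

A model with a finite domain still has infinitely many expressions. We call it \emph{regular} if the algebra of expressions has a congruence with finitely many classes such that no predicate or function symbol distinguishes congruent arguments. For the usual specifications this is no restriction. Write $\nu_0(E,x)$ for $\nu_0(E)\approx x$. We say $S$ is \emph{compositional} if the following hold.
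\begin{enumerate}[(i)]
\item The $\nu_n$ are the only symbols of $S$ with expression arguments.
\item For each connective $\sigma$ of positive arity, $S$ entails a definition
$\forall\seq{x}\,\bigl(\nu_n(\sigma(\seq{p}),\seq{x})\equiv\phi^\sigma(\seq{p},\seq{x})\bigr)$.
\item The relation $\prec_0$ is well-founded, where $F\prec_0\sigma(\seq{E})$ iff the expression $F$ is an argument of some $\nu_i$ in $\phi^\sigma(\seq{E},\seq{x})$.
\end{enumerate}
Conditions (ii) and (iii) are standing assumptions of~\cite{ST11}. Thus every finite well-defined specification that satisfies~(i) is compositional. This includes both case studies of~\cite{ST11}.

\begin{lemma}\label{lem:regular}
If $S$ is compositional then every model of $S$ with a finite domain is regular.
\end{lemma}
\begin{proof}
For $E,E'$ of sort $n$ put $E\simeq E'$ if $\nu_n(E,\seq{x})$ and $\nu_n(E',\seq{x})$ define the same relation. There are finitely many classes, and by~(i) no symbol distinguishes equivalent expressions. Let $\theta,\theta'$ be substitutions with $p\theta\simeq p\theta'$ for all variables $p$. We show $F\theta\simeq F\theta'$ by induction on $\prec_0$. This is clear for variables and constants. If $F=\sigma(\seq{F})$, then the relations for $F\theta$ and $F\theta'$ are defined by $\phi^\sigma(\seq{F},\seq{x})\theta$ and $\phi^\sigma(\seq{F},\seq{x})\theta'$. Corresponding expression arguments in these formulae are $G\theta$ and $G\theta'$ with $G\prec_0F$, so the formulae are equivalent. Taking $F=\sigma(\seq{p})$ shows that $\simeq$ is a congruence.
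\end{proof}

Tableaux may use auxiliary symbols and sorts. The domain sort and the auxiliary sorts are called \emph{element sorts}. A \emph{rule} has the form $X_0/X_1\mid\cdots\mid X_n$, where the $X_i$ are finite sets of literals and every variable of the rule occurs in the set $X_0$ of premises, which may be empty. For $n=0$ it is a \emph{closure rule}, written $X_0/\bot$. A \emph{calculus} is a finite set of rules. The calculi of Section~\ref{sec:clauses} come in addition with two blocking conditions.

A \emph{tableau} for $\Gamma$ is a tree of sets of literals with root $\Gamma\cup\{a\approx a\}$, where the variables in $\Gamma$ are treated as constants. If a leaf contains the premises of a rule instance, the instance can be applied by adding $n$ children that extend the leaf by $X_1,\ldots,X_n$, respectively. No instance is applied twice on a branch. A node containing the premises of an instance of a closure rule is \emph{closed} and is not expanded. We identify a branch with the union of its nodes. A branch is \emph{open} if it has no closed node. It is \emph{finished} if it is closed or every instance whose premises it contains has been applied on it. A tableau is finished if all its branches are, and open if some branch is. Every finite tableau can be extended to a finished one, by running through a list in which each rule instance occurs infinitely often.

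A calculus is \emph{sound} if finished tableaux for satisfiable inputs are open, and \emph{complete} if those for unsatisfiable inputs are not. It has the \emph{subexpression property} if all expressions in a tableau for $\Gamma$ belong to $\sub(\Gamma)$. For a domain term $t$ on a branch $\B$, let $\ecl{t}$ be its class modulo the equations in $\B$. A calculus is \emph{constructively complete} if for every finished open branch $\B$ there is a model of $S$ such that:
\begin{enumerate}[(m1)]
\item The domain is the set of the classes $\ecl{t}$.
\item Every literal of $\B$ whose predicate is a predicate of $S$, or equality on the domain, is true when $t$ is read as $\ecl{t}$.
\end{enumerate}
We call the calculus \emph{explicit} if, moreover, each predicate $P$ of $S$ without expression arguments can be taken to be $\{\ecl{\seq{t}}\mid P(\seq{t})\in\B\}$. This is also how such predicates are read off a branch in~\cite{ST11}.

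Closed tableaux are finite by K\"onig's Lemma. Following~\cite{ST11}, a calculus is \emph{terminating} if every finished open tableau for a finite input has a finite open branch. A sound, complete and terminating calculus decides satisfiability by breadth-first expansion. A calculus is \emph{strongly terminating} if every tableau for a finite input is finite.

\section{A Well-Defined Specification with an Incomplete Calculus}\label{sec:gap}

The specification $S_1$ consists of connective definitions, which induce the subexpression ordering, and a background formula with only atomic expressions. Such specifications are well-defined~\cite[Section~3]{ST11}. Clearly, $S_1$ has the effective finite model property.

\begin{proposition}\label{prop:gap}
The calculus generated from $S_1$ by the method of~\cite{ST11} is not complete, with or without unrestricted blocking.
\end{proposition}
\begin{proof}
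The input $\Gamma_1=\{\nu_1(\neg p,a),\nu_1(\Diamond p,a)\}$ is unsatisfiable, since $\Diamond p$ implies $p$ in a model with one point. The generated calculus consists of decomposition, equality and closure rules, and the theory rule
\[
\trule{p\approx p,\quad x\approx x,\quad y\approx y}{\neg\nu_1(p,x)\mid\neg\nu_1(p,y)\mid x\approx y}.
\]
By~\cite[Lemma~8.1]{ST11}, the only expressions in a tableau for $\Gamma_1$ are $p$, $\neg p$ and $\Diamond p$. Take the Kripke model with points $0,1$ and $R=\{(0,1)\}$ in which $p$ holds only at~$1$. Let $a$ denote $0$, and let the Skolem function for $\Diamond$ choose witnesses. Then $\Gamma_1$ is true, and each of the three expressions holds at exactly one point. Hence every rule instance with true premises that can arise in the tableau has a true set of conclusions. The same holds for the blocking rule, which branches on $x\approx y$ and $x\not\approx y$. Following true conclusions gives an open branch.
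\end{proof}

The gap is in the last step of the proof of~\cite[Theorem~5.6]{ST11}. The preceding lemmas establish the background theory for the expressions on the branch, but a model must satisfy it for all expressions. Dropping the premise $p\approx p$ and instantiating with all expressions would give up the subexpression property and termination. The two case studies in~\cite{ST11} are not affected by this gap. In the first, roles are atomic and those not on the branch are empty. In the second, the intuitionistic connectives preserve monotonicity.

\section{Generating Rules from Clauses}\label{sec:clauses}

This section adapts the standard argument for unrestricted blocking~\cite{ST14,BS20} to several element sorts. A \emph{flat clause} is a formula
\[
A_1\wedge\cdots\wedge A_k\rightarrow L_1\vee\cdots\vee L_n,
\]
read universally. Each $A_i$ is an equation $f(\seq{z})\approx y$, where $y$ is an element variable and the $\seq{z}$ are element variables or expressions. Each $L_j$ is a literal whose arguments are element variables or expressions. A first-order sentence over the element sorts can be effectively turned into finitely many flat clauses. One Skolemises, passes to conjunctive normal form, and names nested terms by variables. The models of the sentence are the reducts of the models of the clauses.

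Let $\Theta$ be a finite set of flat clauses in a signature that contains $\nu_1$, $a$ and a constant of each element sort. Let $X$ be a set of expressions closed under subexpressions. An \emph{$X$-model} of $\Theta$ is like a model, except that the symbols are interpreted only for expression arguments in $X$, and only those clause instances need be true whose expressions all lie in $X$. It is \emph{finite} if its element sorts are finite.

For an element term $t$, let $\dom(t)$ abbreviate $t\approx t$. On expressions, $\dom$ is a new predicate. The calculus $T(\Theta)$ has the rules in Figure~\ref{fig:rules}. There $\sigma$ ranges over the connectives of positive arity, $f$ over the function symbols with element values (including constants), and $P$ over the predicates including~$\approx$. There is one rule (cl) for each clause of $\Theta$, where $z_1,\ldots,z_r$ are the element variables and the expressions of the clause.

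\begin{figure}[tb]
\begin{gather*}
\lbl{sub}\trule{\nu_1(p,x)}{\dom(p)}\qquad
\trule{\neg\nu_1(p,x)}{\dom(p)}\qquad
\trule{\dom(\sigma(p_1,\ldots,p_m))}{\dom(p_1),\ldots,\dom(p_m)}\\[1ex]
\lbl{cl}\trule{\dom(z_1),\ldots,\dom(z_r),\ A_1,\ldots,A_k}{L_1\mid\cdots\mid L_n}\qquad
\lbl{fn}\trule{\dom(z_1),\ldots,\dom(z_m)}{\dom(f(z_1,\ldots,z_m))}\\[1ex]
\lbl{eq}\trule{P(\ldots,x,\ldots),\ x\approx y}{P(\ldots,y,\ldots)}\qquad
\lbl{ub}\trule{\dom(x),\ \dom(y)}{x\approx y\mid x\not\approx y}\qquad
\trule{P(\seq{z}),\ \neg P(\seq{z})}{\bot}
\end{gather*}
\caption{The calculus $T(\Theta)$. The variables $x,y$ are element variables.}\label{fig:rules}
\end{figure}

Only (fn) introduces element terms, one at a time, and $\dom(t)$ is present for every element term $t$ in a node. We order these terms by their first appearance. A term $t$ is \emph{blocked} if $t'\approx t$ is present for some earlier $t'$. The blocking conditions are:
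\begin{enumerate}[(c1)]
\item (fn) is not applied to blocked arguments.
\item (fn) is applied only when all instances of (ub) whose premises are present have been applied.
\end{enumerate}
In the definition of a finished branch we disregard instances of (fn) with an argument that is blocked on the branch. Finished tableaux still exist, because a node has only finitely many element terms and so (c2) can be met in finitely many steps.

\begin{lemma}\label{lem:clauses}
$T(\Theta)$ has the subexpression property. Let $X=\sub(\Gamma)$ and consider a finished $T(\Theta)$-tableau for $\Gamma$.
\begin{enumerate}[\upshape(1)]
\item Every open branch $\B$ determines an $X$-model of $\Theta$ in which all literals of $\B$ are true. Its elements are the classes $\ecl{t}$ of the element terms of $\B$, and $P(\ecl{\seq{t}})$ holds iff $P(\seq{t})\in\B$.
\item If $\Theta\cup\Gamma$ has an $X$-model then the tableau is open.
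\item If $\Gamma$ is finite and $\Theta\cup\Gamma$ has a finite $X$-model then the tableau has a finite open branch.
\end{enumerate}
\end{lemma}
\begin{proof}
Every expression in a conclusion of a rule is a subexpression of one in its premises, which gives the subexpression property. Conditions (c1) and (c2) have the following consequence.
\begin{equation}\label{eq:distinct}
\text{If $t$ is used as an argument of (fn), then $t'\not\approx t$ is present for all earlier $t'$.}
\end{equation}
Here $t'$ ranges over the terms of the sort of $t$.

(1) By (sub), $\dom(E)\in\B$ for all $E\in X$. By (eq) and the literals $t\approx t$, the equations in $\B$ form an equivalence relation that the predicates respect. Call the earliest term of a class its representative, and let each expression represent itself. The representatives are the terms that are not blocked on $\B$. So, for representatives $\seq{t}$, the term $f(\seq{t})$ occurs in $\B$, and we let $f$ map $\ecl{\seq{t}}$ to $\ecl{f(\seq{t})}$. Interpret the predicates as stated. By~\eqref{eq:distinct} and openness, all arguments used by (fn) are representatives. Hence, by induction, every element term $t$ of $\B$ has the value $\ecl{t}$. The positive literals of $\B$ are then true by definition, and the negative ones by openness.

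Now instantiate a clause with representatives so that all its expressions lie in $X$. If the $A_i$ are true, they belong to $\B$ by the definition of the functions. Then (cl) has put some $L_j$ on $\B$, and this literal is true.

(2) Let $\dom$ be true on $X$. The root is true in the given $X$-model, every rule instance applied to a true node has a true child, and no true node is closed. So there is an open branch all of whose literals are true.

(3) Take the branch from (2). By~\eqref{eq:distinct}, distinct element terms of the same sort that are used as arguments of (fn) have distinct values. Thus there are only finitely many of them. Since $X$ is finite, the branch contains finitely many terms, and only finitely many rule instances can be applied on it.
\end{proof}

\section{Synthesising a Calculus from an Arbitrary Specification}\label{sec:synthesis}

Let $S$ be any specification. For each expression sort we introduce a new element sort, its \emph{value sort}. For each connective $\sigma$ we introduce a function symbol $\sigma^\circ$ on the value sorts. For each predicate or function symbol $s$ with expression arguments we introduce a copy $s^\circ$ that takes values in their place. Let $S^\circ$ be the result of replacing the symbols in $S$ by their copies and the expression variables by universally quantified value variables. It is a finite first-order theory in which no expression occurs.

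Let $\A$ be a model of $S^\circ$ and $h$ a homomorphism from the algebra of expressions into the values of $\A$. The \emph{pull-back} $h^*\A$ has the same domain as $\A$. It interprets $s(\seq{E},\seq{x})$ as $s^\circ(h(\seq{E}),\seq{x})$ and leaves the symbols without expression arguments unchanged.

\begin{lemma}\label{lem:values}
Every pull-back $h^*\A$ is a model of $S$, and it is regular if $\A$ is finite. Conversely, every model of $S$ is a pull-back, and every regular model is a pull-back of a finite $\A$.
\end{lemma}
\begin{proof}
Since expression variables are not quantified in $S$, an instance $\phi(\seq{E})$ of a formula in $S$ is true in $h^*\A$ iff its copy is true in $\A$ at the values $h(\seq{E})$. If $\A$ is finite, the kernel of $h$ witnesses regularity. For the converse, take the expressions themselves as values and the identity as $h$. For a regular model take the congruence classes and the quotient map.
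\end{proof}

Let $\Gamma^\circ$ be the copy of an input $\Gamma$, with new value constants for its variables. By the lemma, $\Gamma$ is satisfiable iff $S^\circ\cup\Gamma^\circ$ is. This has three consequences that we use later. Satisfiability of inputs is compact. The unsatisfiable finite inputs are recursively enumerable, uniformly in $S$. Finally, if a substitution instance $\Gamma\theta$ is satisfiable, then so is $\Gamma$, by composing $h$ with $\theta$.

We now take a new function symbol $v$ from each expression sort to its value sort. Let $\Theta_S$ consist of flat clauses for $S^\circ$ and the following \emph{link clauses}, with one clause of the first kind for every connective $\sigma$.
\begin{gather*}
\bigwedge_{i=1}^m v(p_i)\approx y_i\ \wedge\ \sigma^\circ(y_1,\ldots,y_m)\approx y\ \wedge\ v(\sigma(p_1,\ldots,p_m))\approx y'\ \rightarrow\ y\approx y'\\
v(p)\approx y\rightarrow\neg\nu_1(p,x)\vee\nu_1^\circ(y,x)\qquad\quad
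v(p)\approx y\rightarrow\nu_1(p,x)\vee\neg\nu_1^\circ(y,x)
\end{gather*}
The synthesised calculus is $T_S=T(\Theta_S)$.

For example, $S_1^\circ$ contains the sentence $\forall u\forall x\forall y\,(\nu_1^\circ(u,x)\wedge\nu_1^\circ(u,y)\rightarrow x\approx y)$. In a tableau for $\Gamma_1$, the rule (fn) produces a term for the value $v(p)\vee^\circ\neg^\circ v(p)$. The instance of the sentence for this value identifies all domain terms, and the tableau closes. The expression $p\vee\neg p$ itself never appears.

\begin{theorem}[Synthesis]\label{thm:synthesis}
For every specification $S$, the calculus $T_S$ is computable from $S$, has the subexpression property, and is sound, constructively complete and explicit. A finished $T_S$-tableau for a finite input $\Gamma$ has a finite open branch iff $\Gamma$ is satisfied in a regular model of $S$.
\end{theorem}
\begin{proof}
Computability is clear, and the subexpression property is part of Lemma~\ref{lem:clauses}. Let $X=\sub(\Gamma)$.

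Suppose $\Gamma$ is satisfiable. By Lemma~\ref{lem:values} it is true in some $h^*\A$. Expand $\A$ by Skolem functions, let $v$ be $h$, and let $\nu_1$ be as in $h^*\A$. This gives an $X$-model of $\Theta_S\cup\Gamma$, so the tableau is open by Lemma~\ref{lem:clauses}(2). If $\Gamma$ is finite and has a regular model, $\A$ can be chosen finite, and Lemma~\ref{lem:clauses}(3) gives a finite open branch.

Conversely, let $\B$ be a finished open branch and $\J$ its $X$-model from Lemma~\ref{lem:clauses}(1). The clauses for $S^\circ$ contain no expressions, so they hold in $\J$ without restriction, and $\J$ has a reduct $\A$ that is a model of $S^\circ$. Let $h$ be a homomorphism that agrees with $v$ on the variables in $X$. By induction, using the first link clause, $h$ agrees with $v$ on all of $X$. By the other two link clauses, $h^*\A$ and $\J$ agree on $\nu_1(C,x)$ for all $C\in X$. They also have the same domain and agree on the predicates without expression arguments. No other predicate of $S$ occurs in $\B$. Hence $h^*\A$, which is a model of $S$ by Lemma~\ref{lem:values}, satisfies (m1), (m2) and the condition for explicitness. If $\B$ is finite then so is $\A$, and $h^*\A$ is regular.
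\end{proof}

\begin{corollary}[Termination]\label{cor:fmp}
For a compositional specification $S$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $S$ has the finite model property.
\item $T_S$ is terminating.
\item Some sound and constructively complete calculus for $S$ is terminating.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) implies (2) by Lemma~\ref{lem:regular} and Theorem~\ref{thm:synthesis}, and (2) implies (3) by the same theorem. Under~(3), every satisfiable finite input has a finite finished open branch, whose model has a finite domain by (m1).
\end{proof}

Because specifications are now unrestricted, axioms can be used in place of frame conditions. Consider a normal modal logic $\mathsf{K}\oplus A$. Let $S$ consist of the Kripke definitions of the connectives and the formula $\forall x\,\nu_1(A,x)$. Its models are the Kripke models in which all theorems of the logic are true everywhere. By the canonical model theorem~\cite{BRV01}, the satisfiable inputs are the consistent ones. Thus $T_S$ is sound and complete for $\mathsf{K}\oplus A$, and it terminates iff this logic has the finite model property. This covers, for instance, $\mathsf{GL}$ and $\mathsf{Grz}$, whose frames are not first-order definable.

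Propositional dynamic logic, which~\cite{ST11} leaves outside its method, is handled similarly. Let $S$ define the Boolean connectives and $[r]p$, and let it contain $\forall x\,\nu_1(A,x)$ for each of Segerberg's axioms $A$. All theorems of $\mathsf{PDL}$ are true everywhere in every model of $S$, so satisfiable inputs are consistent. A consistent finite set of formulae has a finite standard model~\cite[Chapters~6 and~7]{HKT00}. Such a model satisfies $S$, and it is regular because having the same extension is a congruence. Hence $T_S$ is terminating and decides $\mathsf{PDL}$.

\section{Termination for All Decidable Logics}\label{sec:decidable}

By Corollary~\ref{cor:fmp}, constructive completeness ties termination to finite models. We now ask only for completeness, and we no longer assume that a semantics is given.

A \emph{logic} is a set $\C$ of finite inputs such that $\Gamma\theta\subseteq\Gamma'\in\C$ implies $\Gamma\in\C$, for all substitutions $\theta$. Soundness and completeness for $\C$ are defined by regarding an input as satisfiable if all its finite subsets are in $\C$. The satisfiable finite inputs of a specification form a logic, and by compactness the two notions of satisfiability then agree. A consequence relation closed under substitution also gives a logic, namely the set of finite inputs in which no negated concept follows from the unnegated ones. So does a set of theorems closed under substitution: take the finite inputs in which no theorem is negated.

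The plan is to let the rules pass the input to a decision procedure. The difficulty is that a rule cannot recognise a variable, tell that two expressions differ, or detect that the whole input has been read. We therefore guess which expressions are equal and test all of the finitely many descriptions that result. It will turn out that a wrong guess only replaces the input by a substitution instance.

Descriptions are \emph{pure terms} of one auxiliary sort. These are built from $0$, $s$, $\pr{nil}$, a list constructor $\cons$, unary symbols $\pr{pos}$, $\pr{neg}$, $\pr{var}_0,\ldots,\pr{var}_N$, and a symbol $\sigma^\circ$ for each connective. We write $\num{i}$ for $s^i(0)$. The term $\pr{var}_j(\num{i})$ is the \emph{code} of the variable $p^j_i$, and $\sigma^\circ(\seq{y})$ is the code of $\sigma(\seq{E})$ if the $\seq{y}$ are the codes of the $\seq{E}$. If $y$ is the code of $C$, then $\pr{pos}(y)$ and $\pr{neg}(y)$ are the codes of $\nu_1(C,a)$ and $\neg\nu_1(C,a)$. A list $w$ of such codes describes a finite input~$\Gamma_w$. Turing machines read pure terms in prefix notation.

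\begin{lemma}\label{lem:machine}
For every deterministic Turing machine $M$ one can compute a finite set of non-branching rules, each with one premise and without expressions, with the following properties. For pure terms $t,t'$, the literal $\pr{Acc}_M(t')$ is derivable from $\pr{In}_M(t)$ iff $t'=t$ and $M$ accepts $t$. If $M$ halts on $t$, only finitely many literals are derivable from $\pr{In}_M(t)$.
\end{lemma}
\begin{proof}
This is the usual simulation~\cite{Tarnlund77}. Represent words by nested unary function symbols. From $\pr{In}_M(t)$ derive $\pr{Out}(t,t\cons\pr{nil},\pr{nil})$, whose last two arguments are a stack and the word printed so far. For each symbol $f$ of pure terms take the rule
\[
\pr{Out}(t,f(y_1,\ldots,y_k)\cons z,u)\ /\ \pr{Out}(t,y_1\cons\cdots\cons y_k\cons z,\hat f(u)).
\]
When the stack is empty, move the word to the tape. A configuration is a literal whose predicate is the state and whose arguments are $t$ and the two halves of the tape. Each transition, including the extension of the tape by a blank, is given by finitely many rules. The accepting state yields $\pr{Acc}_M(t)$. All predicates are private to $M$.
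\end{proof}

Let $Q$ be a machine that accepts a list $w$ iff $\Gamma_w\notin\C$. Let $U$ be a machine that always halts and accepts a list iff its entries are distinct. The calculus $T_Q$ consists of the rules (sub), the rules of Lemma~\ref{lem:machine} for $Q$ and $U$, and the rules in Figure~\ref{fig:TQ}. In these, $p$ and $q$ range over expressions of all sorts, and $\ell$ is a list of expressions, built with one constructor $\cons$ for each sort. The calculus has no blocking conditions.

\begin{figure}[tb]
\begin{trivlist}
\item Guessing equalities:
\[
\trule{\dom(p),\ \dom(q)}{p\sim q\mid p\not\sim q}\qquad\qquad\trule{p\not\sim p}{\bot}
\]
\item Forming lists:
\begin{gather*}
\trule{}{\pr{List}(\pr{nil},0)}\qquad
\trule{\pr{New}(p,\ell),\ \pr{List}(\ell,n)}{\pr{List}(p\cons\ell,s(n))}\\[1ex]
\trule{\dom(p)}{\pr{New}(p,\pr{nil})}\qquad
\trule{\pr{New}(p,\ell),\ \pr{List}(q\cons\ell,n),\ p\not\sim q}{\pr{New}(p,q\cons\ell)}
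\end{gather*}
\item Coding expressions (in the first rule, $j$ is the sort of $p$):
\begin{gather*}
\trule{\pr{List}(q\cons\ell,s(n)),\ p\sim q}{\pr{Code}(q\cons\ell,p,\pr{var}_j(n))}\qquad
\trule{\pr{List}(q\cons\ell,n),\ \pr{Code}(\ell,p,y)}{\pr{Code}(q\cons\ell,p,y)}\\[1ex]
\trule{\pr{List}(\ell,n),\ \dom(\sigma(\seq{p})),\ \pr{Code}(\ell,p_1,y_1),\ldots,\pr{Code}(\ell,p_m,y_m)}{\pr{Code}(\ell,\sigma(\seq{p}),\sigma^\circ(\seq{y}))}
\end{gather*}
\item Testing descriptions:
\begin{gather*}
\trule{\pr{List}(\ell,n)}{\pr{Try}(\ell,\pr{nil})}\qquad
\trule{\pr{Try}(\ell,w)}{\pr{In}_U(w),\ \pr{In}_Q(w)}\qquad
\trule{\pr{Acc}_Q(w)}{\bot}\\[1ex]
\trule{\pr{Try}(\ell,w),\ \pr{Acc}_U(w),\ \nu_1(p,x),\ \pr{Code}(\ell,p,y)}{\pr{Try}(\ell,\pr{pos}(y)\cons w)}\\[1ex]
\trule{\pr{Try}(\ell,w),\ \pr{Acc}_U(w),\ \neg\nu_1(p,x),\ \pr{Code}(\ell,p,y)}{\pr{Try}(\ell,\pr{neg}(y)\cons w)}
\end{gather*}
\end{trivlist}
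\caption{The main rules of $T_Q$.}\label{fig:TQ}
\end{figure}

\begin{lemma}\label{lem:TQ}
$T_Q$ has the subexpression property and is sound and complete for $\C$. If $Q$ always halts then $T_Q$ is strongly terminating.
\end{lemma}
\begin{proof}
The subexpression property is immediate from the rules. No rule derives a $\nu_1$-literal, so the only ones on a branch are those of the input $\Gamma$. If $\pr{List}(\ell,\num{n})$ is on a branch, then $\ell$ has the form $E_{n-1}\cons\cdots\cons E_0\cons\pr{nil}$, its tails have been derived as lists, and $E_k\not\sim E_i$ is on the branch for all $i<k$. Hence on an open branch the entries of a list are distinct.

\emph{Soundness.} Suppose all finite subsets of $\Gamma$ are in $\C$. Follow the branch that chooses $E\sim E'$ exactly when $E=E'$. No literal $E\not\sim E$ appears on it. For a list $\ell$ as above, let $\theta_\ell$ be the substitution that maps $p^j_i$ to $E_i$ whenever $i<n$ and $E_i$ has sort $j$. By induction on the derivation, $\pr{Code}(\ell,E,y)$ implies that $y$ is the code of an expression $F$ that contains only these variables and satisfies $F\theta_\ell=E$. Therefore $\pr{Try}(\ell,w)$ implies $\Gamma_w\theta_\ell\subseteq\Gamma$, and so $\Gamma_w\in\C$. Thus no literal $\pr{Acc}_Q(w)$ appears, and the branch is open.

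\emph{Completeness.} Let $\B$ be a finished open branch and $\Gamma'\subseteq\Gamma$ finite. We show $\Gamma'\in\C$. Put $X=\sub(\Gamma')$. Among the lists derived on $\B$ with all entries in $X$, choose a longest one, $\ell$. For each $E\in X$ we have $E\sim E_i\in\B$ for some entry $E_i$ of $\ell$. Otherwise $\pr{New}(E,\ell)$ would be in $\B$ and $\ell$ could be extended. For each variable $p\in X$, say of sort $j$, choose such an $i$ and put $p\theta=p^j_i$. The first two coding rules give $\pr{Code}(\ell,p,\pr{var}_j(\num{i}))\in\B$. By the third, for every $E\in X$ the branch contains $\pr{Code}(\ell,E,y)$, where $y$ is the code of $E\theta$.

Let $w$ list the codes of the literals of $\Gamma'\theta$ without repetition. The machine $U$ accepts all tails of $w$, so $\pr{Try}(\ell,w)\in\B$ by induction on the length. Since $\B$ is open, $Q$ does not accept $w$. Hence $\Gamma'\theta=\Gamma_w\in\C$, and so $\Gamma'\in\C$.

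\emph{Termination.} Let $\Gamma$ be finite, and suppose that some branch is infinite and hence open. Its lists have distinct entries from $\sub(\Gamma)$, so there are finitely many. If $\pr{Code}(\ell,E,y)$ is on the branch, then $y$ arises from $E$ by replacing some subexpressions by terms $\pr{var}_j(\num{i})$ with $i<|\sub(\Gamma)|$ and the remaining connectives by their copies. So there are finitely many such literals. If $\pr{Try}(\ell,w)$ is on the branch, then $w$ is empty or its tail has distinct entries, so there are finitely many of these too. Each of them starts two finite computations. Hence the branch contains finitely many literals and allows only finitely many rule applications, a contradiction. By K\"onig's Lemma the tableau is finite.
\end{proof}

A sound, complete and terminating calculus is a decision procedure, and so we obtain the following.

\begin{theorem}[Decidable logics]\label{thm:decidable}
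For every logic $\C$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\C$ is decidable.
\item $\C$ has a sound, complete and terminating calculus.
\item $\C$ has a sound, complete and strongly terminating calculus with the subexpression property and without blocking conditions.
\end{enumerate}
\end{theorem}

The calculus $T_Q$ is computed from a machine rather than from a specification. In many cases the machine can be computed as well.

\begin{corollary}\label{cor:strong}
There is an algorithm that computes, from every specification $S$, a sound and complete calculus with the subexpression property, which is strongly terminating whenever every satisfiable finite input has a regular model. If $\mathsf{ZFC}$ is consistent, the algorithm can be chosen so that the calculus is also strongly terminating whenever $S$ has a decision procedure whose correctness is provable in $\mathsf{ZFC}$.
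\end{corollary}
\begin{proof}
On a list $w$, let $Q$ search in parallel for a first-order refutation and for a finite model of $S^\circ\cup\Gamma_w^\circ$. It accepts in the first case and rejects in the second. Apply Lemmas~\ref{lem:values} and~\ref{lem:TQ}.

For the second claim, let $Q$ also reject when it finds a $\mathsf{ZFC}$-proof that $\Gamma_w$ is satisfiable. If $\Gamma_w$ is unsatisfiable, then $\mathsf{ZFC}$ proves this from the refutation. By consistency, $Q$ therefore still accepts exactly the unsatisfiable inputs. If a provably correct decision procedure exists, its run on a satisfiable input yields a $\mathsf{ZFC}$-proof of satisfiability, so $Q$ always halts.
\end{proof}

\section{The Limits of Synthesis}\label{sec:limits}

A \emph{synthesis method} is a partial computable map $\mathcal{M}$ from specifications to calculi such that $\mathcal{M}(S)$ is sound and complete for $S$ whenever it is defined. Partial maps are allowed so as to include methods that first verify a condition on $S$. Two specifications over the same object language are \emph{equivalent} if they have the same satisfiable finite inputs. Their meta-languages may differ.

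\begin{theorem}[No universal method]\label{thm:nomethod}
For every synthesis method $\mathcal{M}$ there is a compositional specification $S_{\mathcal{M}}$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item It consists of connective definitions and of first-order conditions in which no expression occurs.
\item Satisfiability of finite inputs is decidable in polynomial time.
\item For every specification $S$ equivalent to $S_{\mathcal{M}}$, the calculus $\mathcal{M}(S)$ is undefined or not terminating.
\end{enumerate}
\end{theorem}
\begin{proof}
The object language has an individual constant $o$ and a unary connective $s$ on individuals. It also has connectives $g$ and $c$ that form concepts from one and five individuals, respectively. We now write $\num{i}$ for $s^io$, and we put $\Gamma_0=\{\nu_1(g(o),a)\}$.

Let $P$ be a deterministic two-counter machine with states $0,\ldots,H$, initial state $0$ and halting state $H$. The five arguments of $c$ are to hold the state, the number of steps still allowed, the number of steps taken, and the two counters. The \emph{transitions} of $P$ are
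\[
g(t)\Rightarrow g(st),\qquad g(t)\Rightarrow c(\num{0},t,o,o,o),
\]
and the following, where $t,u,m,n$ are individual variables. If state $i$ increments the first counter and moves to $j$, take
\[
c(\num{i},st,u,m,n)\Rightarrow c(\num{j},t,su,sm,n).
\]
If it decrements the first counter and moves to $j$, or moves to $k$ when that counter is zero, take
\[
c(\num{i},st,u,sm,n)\Rightarrow c(\num{j},t,su,m,n),\qquad
c(\num{i},st,u,o,n)\Rightarrow c(\num{k},t,su,o,n).
\]
The second counter is treated in the same way. A concept \emph{reaches} those concepts obtained from it by zero or more substitution instances of transitions, applied to the whole concept. Instances of $c(\num{H},t,u,m,n)$ are called \emph{halting}. The \emph{tests} of $P$ are the inputs $\{\nu_1(E,a),\neg\nu_1(F,a)\}$ for its transitions $E\Rightarrow F$, and the input $\{\nu_1(c(\num{H},t,u,m,n),a)\}$.

Suppose all tests are unsatisfiable for some specification $S$. Then so are their substitution instances. Hence the concepts true at a point of a model of $S$ are closed under reaching and include no halting concept. If $P$, started with empty counters, halts after $r$ steps, then $g(o)$ reaches a halting concept through $c(\num{0},\num{r},o,o,o)$. Thus:
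\begin{equation}\label{eq:tests}
\text{If $P$ halts and all its tests are unsatisfiable for $S$, then so is $\Gamma_0$.}
\end{equation}

\emph{Choosing the machine.} Call a specification $S$ a \emph{witness} for $P$ if all tests of $P$ are unsatisfiable for $S$, the calculus $\mathcal{M}(S)$ is defined, and some $\mathcal{M}(S)$-tableau for $\Gamma_0$ has a finite finished open branch. The existence of a witness is semi-decidable from $P$. Indeed, unsatisfiability is semi-decidable, and one can decide whether a finite branch is finished, because it contains the premises of only finitely many rule instances.

From a program $e$ one can compute a two-counter machine $P_e$ that halts from empty counters iff $e$ halts on the empty input~\cite{Minsky67}. By Kleene's recursion theorem there is an $e$ that halts on the empty input iff $P_e$ has a witness. Fix $P=P_e$. If $P$ halted, it would have a witness $S$. Then $\Gamma_0$ would be unsatisfiable for $S$ by~\eqref{eq:tests}, and the finished open branch would contradict the completeness of $\mathcal{M}(S)$. So $P$ does not halt, and it has no witness.

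\emph{The specification.} Take a domain constant $o^\circ$, a domain function $s^\circ$ and domain predicates $G$ and $K$. The connective definitions of $S_{\mathcal{M}}$ are $\nu_0(o)\approx o^\circ$, $\nu_0(st)\approx s^\circ(\nu_0(t))$ and
\begin{align*}
\forall x\,\bigl(\nu_1(g(t),x)&\equiv G(\nu_0(t),x)\bigr),\\
\forall x\,\bigl(\nu_1(c(t_1,\ldots,t_5),x)&\equiv K(\nu_0(t_1),\ldots,\nu_0(t_5),x)\bigr).
\end{align*}
For a concept $E$ formed by $g$ or $c$, let $E^\circ(x)$ be the corresponding $G$- or $K$-atom, with $o^\circ$, $s^\circ$ and domain variables in place of $o$, $s$ and individual variables. The remaining formulae of $S_{\mathcal{M}}$ are the universal closures of $E^\circ(x)\rightarrow F^\circ(x)$ for each transition $E\Rightarrow F$, and of $\neg c(\num{H},t,u,m,n)^\circ(x)$. This specification is compositional and satisfies~(1), and all tests are unsatisfiable for it.

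For an input $\Gamma$, let $Z$ be the set of concepts reached by its unnegated concepts. We claim that $\Gamma$ is satisfiable iff $Z$ contains no halting concept and no negated concept of $\Gamma$. Necessity was shown above. For sufficiency, take the individuals as the domain, with $\nu_0$ the identity. Let $G(t,x)$ hold iff $g(t)\in Z$, let $K(\seq{t},x)$ hold iff $c(\seq{t})\in Z$, and let $\nu_1(p,x)$ hold iff $p\in Z$ for concept variables~$p$. This is a model of $S_{\mathcal{M}}$ in which exactly the concepts in $Z$ are true, at every point.

It remains to compute reachability. A concept variable reaches only itself. A concept formed by $c$ has at most one successor, and each step shortens its second argument, so the concepts it reaches can be listed in polynomial time. A concept $g(t)$ reaches the concepts $g(s^kt)$ for $k\geq0$. It also reaches the concepts $c(\num{i},t',\num{r},\num{m},\num{n})$ such that $(i,m,n)$ is the configuration of $P$ after $r$ steps and $s^rt'=s^kt$ for some $k\geq0$, and no others. As $r$ is written in unary, this can be checked in polynomial time. Since $P$ does not halt, none of these concepts is halting. This proves~(2) and shows that $\Gamma_0$ is satisfiable.

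Finally, let $S$ be equivalent to $S_{\mathcal{M}}$, with $\mathcal{M}(S)$ defined. All tests are unsatisfiable for $S$, and $\Gamma_0$ is satisfiable. By soundness every finished $\mathcal{M}(S)$-tableau for $\Gamma_0$ is open. None has a finite open branch, since $S$ is not a witness. This proves~(3).
\end{proof}

The next two results show that Corollary~\ref{cor:fmp} cannot be strengthened in two natural directions. First, Theorem~\ref{thm:synthesis} gives explicit models and Corollary~\ref{cor:strong} gives strong termination, but one calculus cannot in general give both.

\begin{proposition}\label{prop:both}
There is a compositional specification with the effective finite model property that has no sound, explicit and strongly terminating calculus.
\end{proposition}
\begin{proof}
Let $\Diamond$ be the only connective, defined as in $S_1$. The remaining formulae say that $<$ is a strict linear order, that $R(x,y)$ holds iff $y$ is the immediate successor of $x$, and that $\pr{Last}(x)$ holds iff $x$ is the greatest element. A satisfiable input of modal depth $n$ has a model with at most $n+1$ points, obtained by keeping $a$ and at most its first $n$ successors.

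Suppose $T$ is sound, explicit and strongly terminating. Take a finished tableau for $\{\nu_1(p,a)\}$. It is finite, so some $m$ bounds the number of its domain terms. The model of an open branch $\B$ is a linear order with at most $m$ points. By explicitness $\B$ contains, modulo its equations, literals
\[
R(a,t_1),\ R(t_1,t_2),\ \ldots,\ R(t_{k-1},t_k),\ \pr{Last}(t_k)
\]
with $k<m$ (for $k=0$, the literal $\pr{Last}(a)$). In every model of these literals $\Diamond^mp$ is false at~$a$.

Now add $\nu_1(\Diamond^mp,a)$ to all nodes, cut the tree at closed nodes, and extend it to a finished tableau. The added literal contains no equation and no new element term, so it does not affect blocking. The new input is satisfiable, so there is an open branch. This branch contains one of the branches $\B$ together with $\nu_1(\Diamond^mp,a)$. It therefore has no model, contrary to constructive completeness.
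\end{proof}

Second, the language of~\cite{ST11} allows function symbols with expression arguments, which condition~(i) of compositionality excludes. In their presence no method can derive termination from finite domains alone.

\begin{proposition}\label{prop:functions}
There is a finite specification, well-defined in the sense of~\cite{ST11}, whose models all have two domain elements and whose satisfiability problem is undecidable.
\end{proposition}
\begin{proof}
Take a two-counter machine $P$ for which halting from the counters $(r,0)$ is undecidable~\cite{Minsky67}. Let the connectives $o$, $s$, $c$ and $\tau$ act on concepts, with arities $0$, $1$, $3$ and $2$. Write the instructions of $P$ as transitions between concepts $c(\num{i},p,q)$, as in the proof of Theorem~\ref{thm:nomethod} but without the two step counts. Let $b_0,b_1$ be domain constants. Let $\psi(p,q)$ be the conjunction of $\neg\nu_1(c(\num{H},p,q),b_0)$ and of the formulae $\nu_1(E,b_0)\rightarrow\nu_1(F,b_0)$ for all transitions $E\Rightarrow F$. With a function symbol $f_\sigma$ for each $\sigma\in\{o,s,c\}$, the connective definitions are
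\begin{align*}
\forall x\,\bigl(\nu_1(\sigma(\seq{p}),x)&\equiv x\approx b_0\wedge f_\sigma(\seq{p})\approx b_0\bigr),\\
\forall x\,\bigl(\nu_1(\tau(p,q),x)&\equiv x\approx b_1\wedge\neg\psi(p,q)\bigr).
\end{align*}
The background theory consists of $b_0\not\approx b_1$, $\forall x\,(x\approx b_0\vee x\approx b_1)$ and $\neg\nu_1(p,b_1)$. It has only atomic expressions. The induced ordering is well-founded, because unfolding a definition lowers the pair (nesting depth of $\tau$, size) lexicographically. So the specification is well-defined~\cite[Section~3]{ST11}.

Substituting $\tau(p,q)$ into the last background formula shows that $\psi$ holds for all concepts. Hence $\{\nu_1(c(\num{0},\num{r},o),a)\}$ is unsatisfiable if $P$ halts from $(r,0)$. If it does not halt, choose the $f_\sigma$ and the values of the variables so that exactly the configurations of this run are true at $b_0$, and nothing is true at $b_1$. This gives a model of the input.
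\end{proof}

\section{Discussion and Conclusions}

The results separate three questions about tableau synthesis. Soundness, constructive completeness and the subexpression property can be obtained automatically for every finite specification. For compositional specifications, termination can be added to these exactly when the finite model property holds. If branches are not required to describe models, a terminating calculus exists exactly when the logic is decidable, but no single algorithm finds one for all decidable logics. Since Theorem~\ref{thm:nomethod} covers partial methods, no mechanically verifiable replacement for well-definedness can change this.

We make no claim about efficiency. The calculus $T_S$ builds an algebra of values in addition to a domain, and this algebra can be exponentially larger than the domain. Where the calculus of~\cite{ST11} is complete, as in its two case studies, it remains the more economical choice. The calculi $T_Q$ carry out computations in their labels. They show that, once auxiliary terms are admitted, the subexpression property and termination together say no more about a logic than that it is decidable. It would be useful to know for which background theories the values can be omitted, and how far the rule refinements of~\cite{TS13,TS17} apply to $T_S$.

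\end{document}
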